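# Exact exponent of the lifetime of transient spiral chaos in noisy excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral chaos in a finite excitable medium ends after a lifetime that grows exponentially with the area. Existing expressions for the exponent treat the number of spirals as a Gaussian or Markovian variable. We derive the exact exponent, with neither approximation, for noisy lattice media in which activity spreads and forgets its initial condition. It equals the decay rate of the probability that a large window of the infinite medium contains no excited site, and it is independent of the boundary condition. It is also the rate for windows that stay free of defects for a long time. We verify the assumptions for noisy Greenberg–Hastings media of large range, in which the Gaussian expression can underestimate the exponent by an arbitrarily large factor.

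## I. INTRODUCTION

Waves in excitable media can break up into spirals that are created and annihilated irregularly [1]. Because this state resembles cardiac fibrillation, its spontaneous termination has been widely studied. Simulations show that the mean lifetime $T$ increases exponentially with the area $N$ [2,3]. For transient chaos in general, the usual heuristic explanation is that all parts of the system must become calm at once [4].

Sugimura and Kori [3] obtained a quantitative expression. If the number of defects (spiral cores) has mean $\alpha N$ and variance $\beta N$, extrapolating its Gaussian distribution gives

$$T\sim \exp\left(\frac{\alpha^2}{2\beta}N\right). \tag{1}$$

Their simulations agreed with Eq. (1) near the onset of chaos. Farther from the onset the lifetime grew faster, and they suggested that waves outlasting the defects are responsible. Vidmar and Rappel [5] replaced the Gaussian tail by the tail of a birth–death process, assuming that the defect number is Markovian and that zero defects is an absorbing state. Particle models of the defects have also been simulated [6].

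On the rigorous side, $N^{-1}\ln T$ is known to converge for the contact process on boxes and on several random graphs [7–9]. These proofs use monotonicity, meaning that additional activity never shortens the lifetime. Excitable dynamics is not monotone, since an excitation leaves a refractory region that blocks other waves. Survival and convergence have been proved for some nonmonotone lattice systems [10], but we know of no corresponding result for the exponent.

In this study, we prove under the assumptions of Sec. II that there is a constant $s>0$ such that

$$T(N)=e^{sN+o(N)},\qquad P_0(N)=e^{-sN+o(N)}. \tag{2}$$

Here $P_0(N)$ is the probability that a square window of area $N$ in the infinite chaotic medium contains no excited site. Unlike Eq. (1) and the expression of Ref. [5], Eq. (2) is exact for the spatially extended dynamics.

Section II introduces the media, and Sec. III establishes statistical properties of regions without excitation. In Sec. IV, we derive Eq. (2) and express $s$ through defects alone. Section V verifies the assumptions for a concrete model and compares $s$ with Eq. (1). Section VI discusses the scope of the result.

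## II. MODEL AND ASSUMPTIONS

Each site of a square lattice takes one of finitely many states. One state is the rest state $0$, and some of the others are called excited. A set of sites is *quiet* if none is excited. Distances are measured in the maximum norm.

The *parents* of a space-time point $(x,t)$ are the points $(y,t-1)$ with $|y-x|\le R$. Given the past, all sites are updated independently according to a common rule $\pi(\,\cdot\mid\text{parents})$. The rule is invariant under reflection of either coordinate. We make three assumptions about the infinite medium.

**(A1) Noise.** There is $\epsilon>0$, which may be arbitrarily small, with the following properties. The outcome $0$ always has probability at least $\epsilon$. If some parent is excited, every outcome has probability at least $\epsilon$. If no parent is excited, the site cannot become excited, and a resting site stays at rest.

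**(A2) Spreading.** There is an integer $K$, and for each $\rho>0$ a constant $c>0$, such that the following holds for large $\ell$. If at least a fraction $\rho$ of a square of side $\ell$ is initially excited, then for every subset $B$ of the square,

$$P(B\text{ is quiet at time }t)\le e^{-c|B|},\qquad K\ell\le t\le 2K\ell .$$

**(A3) Loss of memory.** There are a translation-invariant stationary distribution $\nu$, with a positive density of excited sites, and times $1\le t_n=o(n)$ such that the following holds. Call a quiet square of side $\lceil\ln n\rceil$ a *hole*. From any initial condition without holes, the pattern at time $t_n$ in an $n\times n$ window is within total variation distance $e_n$ of $\nu$, where $e_n\to0$.

The distribution $\nu$ represents sustained chaos and defines $P_0(N)$. Assumption (A3) plays the role of the finite correlation length invoked in Ref. [3].

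A finite medium is a square of area $N=L^2$. Its boundary may be periodic. Alternatively, sites within distance $R$ of the boundary may follow any rule that satisfies (A1) with the parents available to them. This includes the Neumann and Dirichlet conditions.

The lifetime is the first time at which the medium is quiet, and $T(N)$ is its mean. We will obtain Eq. (2) uniformly over initial conditions containing an excited site. If the initial excited fraction is bounded below, we will also show that $N^{-1}\ln(\text{lifetime})\to s$ in probability.

We write $\kappa=\ln(1/\epsilon)$ and use $c,C$ for positive constants independent of the system size. The dynamics can be generated by giving each space-time point an independent random look-up *table*, which maps the states of its parents to its own state. A *tile* is a square of a fixed grid of spacing $n$.

## III. STATISTICAL PROPERTIES OF QUIET REGIONS

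We first note that sparse excitations can be placed at small cost. Take a site in a square of side $M$, a time $t\ge3M$, and a spacing $k\ll M$. There is a tree of space-time points, each joined to a parent, that starts from this site at time $0$ and reaches every point of $k\mathbb Z^2$ in the square at time $t$, with

$$\text{number of points}\le t+CM^2/k. \tag{3}$$

To construct it, move to the center, wait, and then branch repeatedly to the centers of four subsquares. Generation $j$ has $4^j$ branches of length $O(M2^{-j})$, and we stop when $M2^{-j}$ is of order $k$. If the starting site is excited, (A1) shows that the whole tree is excited with probability at least $\epsilon^{\,t+CM^2/k}$.

Next, apply (A3) to a uniformly excited initial condition. The distribution at time $t_n$ is mirror symmetric and translation invariant, and it has dependence range $2Rt_n=o(n)$. Hence $\nu$ is mirror symmetric, and spatial averages of local observables converge in $\nu$-probability to their means. Stationarity and (A2) with $\ell\to\infty$ then give

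$$\nu(B\text{ is quiet})\le e^{-c|B|}. \tag{4}$$

Bounds of this form also control densities. Suppose one holds for all subsets of a set of $A$ sites. Summing over the $\binom{A}{\lfloor\rho'A\rfloor}$ subsets that omit $\lfloor\rho'A\rfloor$ sites, we obtain for small $\rho'$

$$P(\text{excited fraction}<\rho')\le e^{-c'A}. \tag{5}$$

*Recovery.* Fix $\rho,\gamma>0$ and a square of area $N=L^2$ in any of our media. There is a time $t_L\le CL$ with the following property. Call a period of $t_L+\lceil\sqrt L\rceil$ steps a *round*. Call it *successful* if, at all times from $t_L$ to its end, quiet tiles cover an area of at most $\gamma N$ in the square. If the initial excited fraction is at least $\rho$, then

$$P(\text{the round fails})\le e^{-cN} \tag{6}$$

for all large $n$ and then all large $L$. The constants $c,C$ do not depend on $n$.

To prove this, discard a frame of area about $\min(\rho,\gamma)N/2$ and divide the remainder into cells of side $\ell/3$. Here $\ell/L$ is a constant so small that the exterior of the square is not felt during $2K\ell$ steps. Some cell has excited fraction at least $\rho/3$. By (A2) and Eq. (5), after $K\ell$ steps this cell and its neighbors have excited fractions bounded below, except with probability $e^{-cN}$. After a bounded number of repetitions, this holds for all cells.

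Now apply (A2) once more to each cell. At any of the required times, quiet tiles cover more than a fraction $\gamma/3$ of the cell with probability at most $2^{\ell^2/n^2}e^{-c\gamma\ell^2}$. Tiles straddling cells have total area $O(nL)$. Summing over cells and times proves Eq. (6).

*Local chaos or local rest.* Divide the square into cells of a fixed side and time into periods of a fixed length. Let $g\in[0,1]$ be a function of the history of one cell during one period, with $g=0$ for the resting history. Let $\bar g$ be its average over cells and periods up to time $\tau$, and let $\langle g\rangle_\nu$ be its stationary mean. For every $\delta>0$, there is $\theta$ such that

$$P\big(\bar g>\langle g\rangle_\nu+\delta\big)\le e^{-2\kappa N} \tag{7}$$

for all large $L$, all $\tau\ge\theta$, and all initial conditions.

To see this, consider a distribution on the infinite lattice that is invariant under cell translations and under evolution by one period. Its restrictions to quiet and nonquiet configurations are separately invariant. By (A1), the quiet part is concentrated on the resting configuration.

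In the nonquiet part, the density of excited sites is almost surely positive, by the ergodic theorem. By (A2), the probability that an $n\times n$ window contains a hole is at most

$$P(\text{density}\le\rho)+n^2e^{-c(\rho)\ln^2n}$$

for every $\rho>0$, so it tends to zero. A window without holes can be extended by excited sites to a configuration without holes. Assumption (A3) and the finite propagation speed therefore identify the normalized nonquiet part with $\nu$. Thus every such invariant distribution gives $g$ a mean of at most $\langle g\rangle_\nu$.

It follows that, for some duration $t_1$ and all large $L$, the mean of $\bar g$ over $t_1$ steps is at most $\langle g\rangle_\nu+\delta/4$ from any initial condition. Otherwise, a subsequence of space-time averaged distributions would converge to an invariant distribution violating the preceding bound.

Each table affects boundedly many terms of this average. By the bounded-difference inequality [11], the average over $t_1$ steps exceeds $\langle g\rangle_\nu+\delta/2$ with conditional probability at most $e^{-cN}$. This happens in more than a fraction $\delta/4$ of the successive intervals with probability at most $(2e^{-c\delta N/4})^{\lfloor\tau/t_1\rfloor}$, which proves Eq. (7).

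## IV. SYSTEM SIZE DEPENDENCE OF THE LIFETIME

Let $q(M)$ be the smallest probability that a square of side $M$ is quiet at time $4M$. The infimum is over the infinite and finite media containing the square and over initial conditions with an excited site in it. Define

$$s=\limsup_{M\to\infty}\frac{-\ln q(M)}{M^2}.$$

Resetting every site in the last step shows that $s\le\kappa$. Repeated trials give $T\le4L/q(L)$, and stationarity gives $P_0\ge(1-P_0)q(L)$. Therefore,

$$T(N)\le e^{sN+o(N)},\qquad P_0(N)\ge e^{-sN+o(N)}. \tag{8}$$

Equation (4) then implies $s>0$.

For the converse, we must exclude cheaper routes to extinction, including routes that exploit a particular size or boundary. Let $\Lambda$ be a square of area $N=L^2$ in any of our media, and let $\sqrt L\le\tau\le K_1L$. Let $E$ be the event that

- quiet tiles cover an area of at most $V$ in $\Lambda$ at all times in $[0,\sqrt L]$, and
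- $\Lambda$ is quiet at time $\tau$.

We claim that for any fixed $K_1$ and $\delta>0$, all large $n$, and then all large $L$,

$$P(E)\le\exp(-sN+\kappa V+\delta N), \tag{9}$$

uniformly in $V$, $\tau$, and the initial condition.

The idea is to cut a space-time box out of the extinction event and fill a much larger system with its mirror images. This yields a lower bound on $q(M)$, and hence an upper bound on $s$.

We may assume $P(E)\ge e^{-\kappa N}$. Fix a large integer $k$. In the following five steps, $o(N)$ denotes a quantity whose ratio to $N$ vanishes when $L\to\infty$ and then $n\to\infty$. Constants $C$ may depend on $K_1$ but not on $k$ or $n$.

*Step 1: Approximation by independent pieces.* This step follows the approximation of mixing processes by independent blocks in ergodic theory (see, e.g., Ref. [12]). Put $r=\lceil\sqrt{nt_n}\rceil$, so that $t_n\ll r\ll n$. A *brick* is a tile during the times $jr+1,\dots,(j+1)r$, and its *base* is the pattern on the tile at time $jr$. Its *core* consists of the points at times at least $jr+t_n$ that lie farther than $Rr$ from the exterior of the tile.

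A resting base produces a resting core. By (A3), a base without holes produces a core history within distance $e_n$ of the stationary one.

We may therefore generate the dynamics with one independent variable $\xi_b$ for each brick $b$. It contains a stationary core history $Y_b$ and, for each possible base, a set of tables with the correct distribution. These are coupled so that each base without holes produces $Y_b$ with probability at least $1-e_n$.

Collect the bricks into groups of $n\times n\times n$. We use only groups that lie in $\Lambda$, stay farther than $R$ from its edge, and end before $\tau$. All other points keep their ordinary tables. Give a group the label $0$ if its entire base is at rest, and $1$ otherwise. Define the *template* to be $Y_b$ on the cores of groups labeled $1$, and $0$ everywhere else.

Call a brick wrong if its label is $1$ and its base has a hole, or if its label is $0$ and its base is not at rest. The fraction $g$ of wrong bricks in a group vanishes for the resting history. Moreover, $\langle g\rangle_\nu\to0$ as $n\to\infty$ by Eq. (4).

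Apply Eq. (7) to the wrong bricks and a binomial tail bound to the failed couplings. Except with probability $Ce^{-2\kappa N}$, only a fraction $o(1)$ of the cores differ from the template, both up to time $\sqrt L/2$ and up to time $\tau$. The mean fraction is therefore $o(1)$ under $Q=P(\,\cdot\mid E)$ as well.

*Step 2: Choice of a cut.* Choose $t_0$ uniformly among the multiples of $r$ in $[r,\sqrt L/2]$. Choose a concentric square $\Lambda'$ whose distance from the edge of $\Lambda$ is uniform in $[L/k,2L/k]$. We require the strips of width $2R$ centered on the sides of $\Lambda'$ to run through the cores over their full width. This excludes a fraction $O(r/n)$ of the choices.

The *wall* is the frame formed by these strips during $t_0<t\le\tau$. The *floor* is $\Lambda'$, enlarged by $R$, at time $t_0$. Together they form the *cut*, which has at most $CN$ points. On the wall, we set the template to $0$ in the bricks containing corners, which changes $O(nL)$ points. Averaged over the cut and over $Q$, the history differs from the template at $o(N)$ points of the cut.

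Order the independent variables by time. Let $D_b$ be the mean relative entropy of the conditional $Q$-distribution of $\xi_b$, given its predecessors, with respect to its original distribution. The chain rule gives

$$\sum_bD_b\le-\ln P(E)\le\kappa N .$$

The probability that a given brick meets the cut tends to zero uniformly as $L\to\infty$. We can thus fix a cut with $o(N)$ expected mismatches and $\sum_{b\text{ on cut}}D_b\le N/n^3$.

At most $CN/n^3$ groups meet the cut. Conditioning on their labels increases the last sum, on average, by at most the entropy of the labels. By Markov's inequality, there is a label pattern $\lambda$ with $Q(\lambda)\ge e^{-CN/n^3}$ such that, under $Q'=Q(\,\cdot\mid\lambda)$, the expected number of mismatches is $o(N)$ and the corresponding entropies satisfy $\sum_{b\text{ on cut}}D'_b\le CN/n^3$.

We now use Marton's coupling [13]. Generate the variables in order under $Q'$. At each brick on the cut, couple $\xi_b$ optimally to a variable $\xi_b'$ that has the original distribution conditionally on everything generated earlier. By Pinsker's inequality, they differ with probability at most $\sqrt{D'_b/2}$.

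A brick contains $a_b\le Cn^2$ points of the cut, and $\sum a_b\le CN$. Replacing $\xi$ by $\xi'$ thus changes, on average, at most

$$\sum_ba_b\sqrt{D_b'}\le\Big(\sum_ba_b^2\sum_bD_b'\Big)^{1/2}\le CN/\sqrt n$$

template values.

Let $f$ be the actual configuration at time $t_0$ and $X$ the actual wall history. Let $F$ and $Y$ be the floor and wall templates made from $\xi'$ and $\lambda$. We have obtained the following properties:

- On the cut, $(f,X)$ and $(F,Y)$ differ at $o(N)$ points on average.
- $Y$ is independent of $(f,F)$.
- The four sides of $Y$ are independent, and each is invariant in distribution under reflection across the corresponding side of $\Lambda'$.

The last property uses the mirror symmetry of $\nu$.

*Step 3: Removal of the exterior.* Given $f$, the probability that the wall history is $X$ and that $\Lambda'$ is quiet at time $\tau$ factorizes as $Z_{\rm in}(f,X)Z_{\rm out}(f,X)$. Here $Z_{\rm in}$ is the product of the factors $\pi$ at sites of $\Lambda'$, summed over interior histories that end quiet. The factor $Z_{\rm out}$ is the corresponding sum for the exterior, with no final condition. Equivalently, $Z_{\rm out}$ is the probability that the outer half of the wall follows $X$ when the inner half is clamped to $X$.

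Let $0<\chi\le1/k$ be a constant depending on $k$, to be chosen in Step 5. Replace $\pi$ by $\max(\pi,\chi)$ in every factor involving a wall point and, for $Z_{\rm in}$, in every factor involving a floor point. This increases both $Z$'s, and we keep their names. Changing one wall value now changes $\ln Z_{\rm in}$ and $\ln Z_{\rm out}$ by at most $C\ln(1/\chi)$. The same bound holds for a floor value in $Z_{\rm in}$. The final condition causes no difficulty, because both $X$ and $Y$ are quiet at time $\tau$.

The relative entropy of $Q'$ with respect to $P$ is $-\ln P(E,\lambda)$. It can only decrease when we retain just $f$, $X$, and the final quietness of $\Lambda'$. Writing $H$ for Shannon entropy, we obtain

$$\begin{aligned}\ln P(E,\lambda)&\le H(X)+\langle\ln Z_{\rm in}(f,X)\rangle+\langle\ln Z_{\rm out}(f,X)\rangle\\&\le H(Y)+\langle\ln Z_{\rm in}(F,Y)\rangle+\langle\ln Z_{\rm out}(f,Y)\rangle+o(N).\end{aligned} \tag{10}$$

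The second line follows from Step 2 and Fano's inequality.

Now glue two copies of the exterior along the wall. Each copy reads its inner half-wall from the reflected outer half-wall of the other, with the inner corners clamped to $0$. Let $\bar X$ denote $X$ reflected across each side. For $X$ vanishing at the corners, the unmodified product $Z_{\rm out}(f,X)Z_{\rm out}(f,\bar X)$ is the probability of $X$ in this doubled system. Each of the $CN$ modified factors increases the total mass by a factor of at most $1+C\chi$. Hence

$$\sum_XZ_{\rm out}(f,X)Z_{\rm out}(f,\bar X)\le e^{C\chi N}.$$

For any positive function $W$, Jensen's inequality gives

$$\ln\sum_XW(X)\ge H(Y)+\langle\ln W(Y)\rangle. \tag{11}$$

Since $\bar Y$ and $Y$ have the same distribution and are independent of $f$, it follows that $\langle\ln Z_{\rm out}(f,Y)\rangle\le-H(Y)/2+C\chi N$. Equation (10) becomes

$$\ln P(E)\le\Phi+CN/k+o(N),\qquad\Phi\equiv\tfrac12H(Y)+\langle\ln Z_{\rm in}(F,Y)\rangle. \tag{12}$$

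The boundary rule does not appear in $\Phi$.

*Step 4: Filling a large square.* Fix $L$ and take a square of side $M\to\infty$ containing an excited site. Fill it, apart from a margin of width between $L$ and $2L$, with copies of $\Lambda'$ obtained by repeated reflection across its sides. The geometry is that of chessboard estimates [14], but reflection positivity is not needed. We bound from below the total weight, computed with the modified factors, of the histories that end quiet.

First, use Eq. (3) to excite a grid of spacing $\lfloor\ln n\rfloor$ at time $4M-(\tau-t_0)-r$. This removes all holes and costs $CM^2/\ln n+O(M)$ in the logarithm.

Then let the medium evolve for $r$ steps. In the last step, reset the images of the floor regions labeled $0$. These regions consist of tiles that were simultaneously quiet before time $\sqrt L$ on the event $E$, so the reset costs at most $\kappa V$ per copy. By (A3), the resulting floor in each copy can be coupled to the image of $F$ with $o(N)$ expected mismatches. From this time on, hold the margin and the outermost walls at $0$, at a cost of $O(M)$.

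Finally, sum the product of the $Z_{\rm in}$ over all remaining wall histories. Apply Eq. (11) with an independent sample of the appropriate side of $Y$ on each wall segment. By reflection invariance, every copy sees a wall distributed as $Y$. Each segment is shared by two copies, so the entropy per copy is $H(Y)/2$. Jensen's inequality for the random floor now gives

$$\ln(\text{weight})\ge\frac{M^2}{|\Lambda'|}\,[\Phi-\kappa V-o(N)]-O(M). \tag{13}$$

*Step 5: Return to true probabilities.* The modified factors permit transitions that (A1) forbids. For a history $h$, let $D$ be the set of points at which a factor has been raised to $\chi$. We construct a set $\Gamma(D)$ from three parts:

1. A tree as in Eq. (3), reaching the grid $k\mathbb Z^2$ at $k$ steps before the floor.
2. Lines continuing in time, until $4M-1$, from the grid points within distance $k+2R$ of a wall.
3. For each point of $D$, a path of $k$ steps from the first two parts to one of its parents.

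Because $\tau\le K_1L$, we have $|\Gamma(D)|\le CM^2/k+k|D|$.

Change $h$ by putting every point of $\Gamma(D)$ into an excited state. The final configuration is unchanged. Every affected factor, including those at $D$, now has an excited parent, so its true value is at least $\epsilon$. For fixed $D$, at most $e^{C|\Gamma(D)|}$ histories have the same image. The histories with this $D$ therefore have total weight at most

$$\chi^{|D|}\,e^{C_1M^2/k+C_1k|D|}\;P(\text{quiet at time }4M),$$

where $C_1$ is independent of $\chi$.

Choose $\chi=e^{-C_1k}/k$. There are at most $CM^2$ candidate points for $D$, so the sum over $D$ contributes at most $(1+1/k)^{CM^2}$. The true probability is thus at least $e^{-CM^2/k}$ times the weight in Eq. (13). This bound is uniform over the media and initial conditions in $q(M)$, so

$$-s|\Lambda'|\ge\Phi-\kappa V-CN/k-o(N).$$

Since $|\Lambda'|\ge(1-4/k)^2N$, combining this with Eq. (12) and taking $k$ large proves Eq. (9).

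*The lifetime.* Take small $\rho,\gamma,\delta>0$ and an initial excited fraction of at least $\rho$. Divide time into rounds, and choose $J$ with $cJ\ge\kappa$ for the constant in Eq. (6). The duration of $J$ rounds is $O(L)$ independently of $n$, so Eq. (9) can be applied over this interval.

The first round succeeds with probability tending to one. Given this, the lifetime is at least the first time $t_*$, from the end of that round on, at which the excited fraction is below $\rho$. If $t_*=t$, there are two possibilities:

- The last $J$ completed rounds all failed. Each began with an excited fraction of at least $\rho$, so this has probability at most $e^{-\kappa N}$.
- One of the last $J$ completed rounds succeeded. Resetting the sites near the remaining excited ones makes the medium quiet at time $t+1$, with conditional probability at least $e^{-C\rho N}$. This produces an event of the form $E$ with $V=\gamma N$.

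Thus, for every $t$,

$$P(\text{first round succeeds},\ t_*=t)\le(J+1)\,e^{-(s-\kappa\gamma-C\rho-\delta)N}.$$

Summing over $t$ shows that, for any $s'<s$, the lifetime exceeds $e^{s'N}$ with probability tending to one. With Eq. (8) and Markov's inequality, this proves convergence in probability.

From a single excited site, Eq. (3) produces an excited fraction of order $k^{-2}$ with probability at least $e^{-CN/k-CL}$. Since $k$ is arbitrary, $T\ge e^{sN+o(N)}$ for every nonquiet initial condition.

*The window probability.* In the stationary infinite medium, surround the window by a square of area $C_2N$. By Eqs. (4) and (5), we can choose $C_2$ and $\rho$ so that its excited fraction is below $\rho$ with probability at most $e^{-\kappa N}$.

Apply Eq. (6) to this square with tolerance $\gamma/C_2$. For large $J$, one of the last $J$ rounds succeeded, except with probability $(J+1)e^{-\kappa N}$. Equation (9), applied to the window, gives

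$$P_0(N)\le(J+1)e^{-\kappa N}+Je^{-(s-\kappa\gamma-\delta)N}.$$

Together with Eq. (8), these bounds establish Eq. (2):

$$\boxed{\ \lim_{N\to\infty}\frac{\ln T(N)}{N}=-\lim_{N\to\infty}\frac{\ln P_0(N)}{N}=s.\ } \tag{14}$$

Because $P_0$ refers only to the infinite medium, $s$ is independent of the boundary condition.

*An expression in terms of defects.* Let defects be defined by any local criterion that requires an excited site nearby, and suppose their density $\alpha$ under $\nu$ is positive. Let $p_\theta(N)$ be the stationary probability that the window contains no defect at the times $0,\dots,\theta$. Denote the upper and lower limits of $-N^{-1}\ln p_\theta(N)$ by $s_\theta^+$ and $s_\theta^-$.

If the window enlarged by $C(\theta+1)$ is quiet, no defect appears in the window during these times. Hence $s_\theta^+\le s$.

Conversely, let $g$ indicate that a tile contains an excited site but no defect. Since $\alpha>0$, we have $\langle g\rangle_\nu\le\delta$ for large $n$. Take $\theta$ from Eq. (7). Apart from an event of probability $e^{-2\kappa N}$, a defect-free history has a time at which at most a fraction $2\delta$ of the tiles are nonquiet. Resetting the neighborhoods of these tiles and the rim of the window gives

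$$(\theta+1)P_0(N)\ge\big[p_\theta(N)-e^{-2\kappa N}\big]e^{-C\delta N}.$$

Thus $s_\theta^-\ge s-C\delta$, and we obtain

$$s_\theta^\pm\le s,\qquad\lim_{\theta\to\infty}s_\theta^\pm=s. \tag{15}$$

## V. APPLICATION TO GREENBERG–HASTINGS MEDIA

Consider the states $0$ (resting), $1$ (excited), and $2$ (refractory). A site is *stimulated* if it has an excited parent. A stimulated site changes from $i$ to $j$ with probability $A_{ij}>0$. An unstimulated resting site stays at rest. An unstimulated refractory site returns to rest with probability $u>0$ and otherwise stays refractory.

When $A$ is close to the cycle $0\to1\to2\to0$, this is a noisy Greenberg–Hastings automaton [15]. Assumption (A1) is immediate. We show that, for every $A$ and $u$, (A2) and (A3) hold when $R$ is large enough.

Put $a=\min_iA_{i1}$. We choose the tables so that each point is independently *marked* with probability $a$, meaning that it becomes excited whenever stimulated. Divide space into blocks of side $w=\lfloor R/2\rfloor$. At a given time, call a block open if it contains a mark, and excited if it contains an excited site.

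An excited block stimulates itself and all adjacent blocks. Excitation therefore propagates along *paths*: sequences of open blocks in one row (or one column), one per time step, that move by at most one block per step.

We use two contour estimates for oriented percolation with a sufficiently small closing probability $p_*$ [16, Secs. 10 and 11]. For some $\omega>0$, every finite set $U$, and every $h\ge1$,

$$\begin{aligned}P(\text{no infinite path starts in }U)&\le e^{-\omega|U|},\\P\big(\text{no path of }h\text{ blocks joins }(-\infty,0]\text{ to }[\tfrac{h-1}2,\infty)\big)&\le e^{-\omega h}.\end{aligned} \tag{16}$$

Our site model dominates a high-density version of the bond model treated there. Constant prefactors are absorbed into $\omega$, since these probabilities are bounded away from one.

Superposing $j$ independent copies gives closing probability $p_*^j$ and multiplies $\omega$ by $j$. Our closing probability is $p=(1-a)^{w^2}$. For large $R$, we may therefore take

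$$\omega\ge c_0w^2\ln\frac1{1-a}, \tag{17}$$

with an absolute constant $c_0>0$.

The pointwise median of three paths is a path. Also, when two paths exchange order, any position between them just before the exchange is within one step of any position between them just after it. Paths can therefore be spliced through such a crossing pair.

This has two consequences. First, for subsets $U,U'$ of an interval of $\ell$ blocks and $h\ge2\ell$, Eq. (16) and its time reversal give

$$P(\text{no path of }h\text{ blocks joins }U\text{ to }U')\le e^{-|U||U'|/\ell}. \tag{18}$$

Indeed, for nonempty sets the probability is at most $4e^{-\omega\min(|U|,|U'|)}$, and $\omega\ge3$ for large $R$. Second, let $\zeta$ be the smallest $h$ for which no path of $h$ blocks starts from a given block. A crossing pair of length $h$ would extend a path of length $h-1$, so

$$P(\zeta=h)\le2e^{-\omega h}. \tag{19}$$

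*Spreading.* In a square of $\ell\times\ell$ blocks, let row $i$ initially have $x_i$ excited blocks, with $\sum x_i=\rho\ell^2$. Let a target set $B$ have $y_j$ blocks in column $j$. For $t\ge4\ell$, propagate along rows for half the time and along columns for the other half.

Given the first half, Eq. (18) bounds the probability of missing $B$ by the product of $e^{-y_j/\ell}$ over the blocks $(i,j)$ already reached. This product is the probability that those blocks miss an independent random set containing each $(i,j)$ with probability $1-e^{-y_j/\ell}$. Applying Eq. (18) to the rows, we find

$$P(B\text{ quiet at }t)\le\prod_{i,j}\Big[1-(1-e^{-x_i/\ell})(1-e^{-y_j/\ell})\Big]\le e^{-\rho|B|/4}. \tag{20}$$

For a set $B$ of sites, apply this one step earlier to the blocks containing a marked site of $B$. The resulting bound is $\exp(-a\rho|B|/8w^2)$, which proves (A2).

*Loss of memory.* Run two copies with the same tables from initial conditions without holes, up to time $t=\lceil\sqrt n\rceil$. Put $h_0=\lceil n^{1/4}\rceil$.

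Consider the backward row paths from a block at a time later than $t/3$, and let $U$ be the set of endpoints of those with $h_0$ blocks. Closing at most $3|U|$ further blocks ends all these paths. By Eq. (19), for small $c'$,

$$P(1\le|U|\le c'h_0)\le2p^{-3c'h_0}e^{-\omega h_0}\le e^{-ch_0}.$$

If $|U|>c'h_0$, use Eq. (20) with $\rho\ge c/\ln^2n$. The positions in $U$ were all quiet one step earlier with probability at most $e^{-ch_0/\ln^2n}$. Only polynomially many blocks can influence the window. Thus, with probability tending to one, every such block with $\zeta>h_0$ is excited in both copies.

On this event, trace a disagreement at $(x,t')$ backward by examining $\zeta$ for the block of $x$ at time $t'-1$:

- If $\zeta>h_0$, the point is stimulated in both copies. It must then be unmarked, and the copies disagree at $(x,t'-1)$.
- If $\zeta=h\le h_0$, we pass to a disagreement at time $t'-h-1$, which must exist within distance $R(h+1)$.

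The successive requirements "unmarked" and "$\zeta=h$" involve disjoint time layers. Weighting each elapsed time step by $1+a$, the total weight of one move is at most

$$(1-a)(1+a)+2\sum_{h\ge1}[2R(h+1)+1]^2e^{-\omega h}(1+a)^{h+1}.$$

By Eq. (17), this is less than one for large $R$. A chain spanning $t/2$ steps therefore has probability at most $C(1+a)^{-t/2}$. Hence the copies agree throughout an $n\times n$ window with probability tending to one.

Let $\nu$ be a limit point of the time-averaged distributions starting from the fully excited state. It is stationary and translation invariant. By the site version of Eq. (20), a sample of $\nu$ has no holes in the relevant region with probability tending to one. Taking this sample as the second copy proves (A3), so Eq. (14) holds for these media.

*Comparison with the Gaussian expression.* Assign the phase $2\pi j/3$ to state $j$, and define a defect as a unit plaquette around which the phase winds. A defect requires all three states. Take $u=1$, $A_{i0},A_{i1}\ge1/4$, and $\delta/2\le A_{i2}\le\delta$, which describes weak refractoriness.

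A quiet block has no infinite backward path. Equations (16) and (17), applied to independent rows, give $s\ge c_0\ln(4/3)$. On the other hand, each site becomes refractory with conditional probability at most $\delta$. Therefore,

$$\alpha\le4\delta,\qquad s_0^+\le-\ln(1-\delta).$$

To bound the variance, condition on the previous configuration and on the new states outside $2\mathbb Z^2$. The defect number is then a sum of independent contributions from the sites of $2\mathbb Z^2$. With probability at least $4^{-8}/2$, such a site is stimulated, its eastern neighbor is resting, and its other seven neighbors are excited. It then contributes two defects if refractory and none otherwise. Thus the variance per area satisfies $\beta\ge c\delta$, and

$$\frac{\alpha^2}{2\beta}\le C\delta,$$

with absolute constants. Taking $\delta$ small and then $R$ large makes $s$ exceed both $\alpha^2/2\beta$ and $s_0^+$ by an arbitrarily large factor.

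## VI. CONCLUSIONS AND DISCUSSION

We have shown that, under (A1)–(A3), the lifetime exponent exists, does not depend on the boundary condition, and is given by Eq. (14). The derivation requires neither monotonicity nor a closed equation for the defect number. Like Eq. (1), it expresses the exponent through statistics of sustained chaos, so no termination event needs to be observed.

Equation (15) also bears on the discrepancy reported in Ref. [3], where the final transition rate was assumed independent of $N$. The analogous quantity here is the probability that a defect-free window is also quiet. Whenever $s_0^+<s$, as in Sec. V, this probability is exponentially small in $N$. Even the exact instantaneous distribution of the defect number in a window then underestimates the exponent, which is the direction observed in Ref. [3]. Requiring defects to stay absent for a long time removes the error.

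The proof uses noise and a finite set of states, so it does not cover the deterministic Bär model or the complex Ginzburg–Landau equation. We have verified (A2) and (A3) only for media of large range, and we have not determined the $o(N)$ corrections. Whether Eq. (15) holds for the deterministic equations remains open.
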